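\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{{\mathcal{G}}}
\newcommand{\link}{\operatorname{link}}

\title[The connectivity of manifold graphs]{A direct proof of the connectivity bound \\ for manifold graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"orner and Vorwerk proved that the graph of a normal simplicial $d$-pseudomanifold $\Delta$ is $(2d-b_\Delta)$-connected, where $b_\Delta$ is the banner number of $\Delta$. We give a short proof that uses no induction, no homology and no form of Menger's theorem. Given a separating set of vertices, we take a shortest chain of adjacent facets leading from one side to the other, and find $2d-b_\Delta$ vertices of the set in and around the second facet of the chain.
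\end{abstract}

\maketitle

\section{Introduction}

The vertices and edges of a simplicial complex $\Delta$ form its {\em graph} $\G(\Delta)$. We are interested in how many vertices must be removed in order to disconnect it.

For the boundary of a $(d+1)$-dimensional convex polytope, Balinski \cite{Bal} showed that at least $d+1$ are needed. Barnette \cite{Bar} obtained the same bound for all $d$-dimensional pseudomanifolds, and Athanasiadis \cite{Ath} raised it to $2d$ for those that are flag. Bj\"orner and Vorwerk \cite{BV} then defined the {\em banner number} $b_\Delta$, an integer between $0$ and $d-1$ that vanishes on flag complexes, and filled in the range between these two bounds.

\begin{theorem}[Bj\"orner and Vorwerk \cite{BV}]\label{main}
If $\Delta$ is a normal simplicial pseudomanifold of dimension $d\ge 1$, then $\G(\Delta)$ is $(2d-b_\Delta)$-connected.
\end{theorem}

The original proof has two inductions, one on $d$ and one on $b_\Delta$. It uses Menger's theorem, a connectivity criterion of Liu, Barnette's lemma on antistars, and the behavior of normality and of the banner property under taking links. Klee and Novik \cite{KN} extended the theorem to higher skeleta of homology spheres, by induction and Alexander duality. The shortest earlier proof that we know is that of Adiprasito, Goodarzi and Varbaro \cite{AGV}, which is phrased in terms of graded Betti numbers and applies to all minimal cycles. They show by an exact sequence that a separating set induces a subcomplex with nonzero $(d-1)$-st homology, and then bound the size of such a subcomplex by inductions over vertex links.

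Our proof is a single count, carried out at one facet, and needs nothing beyond the definitions. It uses certain paths around the codimension two faces of that facet. These paths are due to Athanasiadis, who used them, with the flag case of Lemma \ref{lem} below, to find a subdivided cross-polytope graph in every flag pseudomanifold \cite[proof of Theorem 1.2]{Ath}. The way critical cliques enter that lemma follows \cite[Section 4]{BV}, and chains of adjacent facets are a tool already in \cite{Bar}. What we add is the choice of the facet: if it is the second one in a {\em shortest} chain across the separating set, then that set has to block the paths around it.

\section{Preliminaries}

\subsection{Simplicial complexes}

Let $\Delta$ be a finite pure simplicial complex of dimension $d\ge1$ with vertex set $V$. We write $F-u$ for $F\setminus\{u\}$ and $F+x$ for $F\cup\{x\}$. The {\em link} of a face $\sigma$ is
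\[
\link_\Delta(\sigma)=\{\tau : \tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Delta\}.
\]
A {\em gallery} of length $m$ is a sequence of facets $F_0,\dots,F_m$ in which consecutive terms share exactly $d$ vertices. We call $\Delta$ a {\em pseudomanifold} if each $(d-1)$-dimensional face lies in exactly two facets and any two facets are joined by a gallery. It is {\em normal} if, in addition, its links of positive dimension are connected.

Fix a facet $F$ of a pseudomanifold $\Delta$. For $u\in F$, let $u^*$ be the unique vertex outside $F$ for which $F-u+u^*$ is a facet. For distinct $u,v\in F$, the link of $F-u-v$ is a graph with all degrees equal to two. In this graph the neighbors of $v$ are $u$ and $u^*$, and the neighbors of $u$ are $v$ and $v^*$. So deleting $u$ and $v$ from the cycle that contains them leaves a path
\[
P(u,v)\quad\text{from $u^*$ to $v^*$ in } \link_\Delta(F-u-v).
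\]
This path has no vertex in $F$. It is a single vertex if $u^*=v^*$.

\subsection{Graph theory}

A set $S$ of vertices {\em separates} a graph if the other vertices can be divided into two nonempty sets $A$ and $B$ with no edge between them. Note that a path starting in $A$ and avoiding $S$ then stays in $A$. A graph is {\em $k$-connected} if it has more than $k$ vertices and every separating set has at least $k$ elements.

\section{Banner complexes}

The following notions come from \cite{BV}.

\begin{definition}
A {\em clique} of a complex is a set of pairwise adjacent vertices. It is {\em critical} if deleting some vertex from it leaves a face. A pure $e$-dimensional complex is {\em banner} if all its critical cliques with $e+1$ vertices are faces, and no subcomplex of it is the boundary of an $(e+1)$-simplex.

The {\em banner number} $b_\Delta$ is the least $j$ such that the link of each face of $\Delta$ with $j$ vertices is banner or is the $3$-cycle $C_3$.
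\end{definition}

We need only one consequence of being banner.

\begin{lemma}\label{lem}
Let $F$ be a facet of a pseudomanifold $\Delta$, and let $\sigma\subseteq F$ be such that $\Lambda=\link_\Delta(\sigma)$ is banner. Let $u,v$ be distinct vertices of $H=F\setminus\sigma$.
\begin{enumerate}
\item[(i)] If $x\ne u^*$ is a vertex of $P(u,v)$, then in $\Lambda$ it is adjacent to all of $H-u-v$, but not to $v$.
\item[(ii)] We have $u^*\ne v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $H$ is a facet of $\Lambda$.

(i) The set $H-u-v+x$ is a face of $\Lambda$, by the definition of $P(u,v)$. If $x$ were also adjacent to $v$, then $H-u+x$ would be a critical clique, hence a face, of $\Lambda$. Then $F-u+x$ would be a facet of $\Delta$, forcing $x=u^*$.

(ii) If $u^*=v^*=x$, then $H+x$ is a clique of $\Lambda$. For each $y\in H$ the clique $H-y+x$ is critical, hence a face. So $\Lambda$ contains the boundary of the simplex $H+x$, which is excluded.
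\end{proof}

\section{Connectivity of pseudomanifolds with banner links}

We prove the bound in a form that does not mention normality.

\begin{theorem}\label{general}
Let $\Delta$ be a $d$-dimensional pseudomanifold and let $0\le b\le d-1$. If $b\le d-2$, assume that every face with $b$ vertices has a banner link. Then $\G(\Delta)$ is $(2d-b)$-connected.
\end{theorem}

\begin{proof}
First, $|V|>2d-b$. For $b=d-1$ this says that $|V|\ge d+2$, which holds since there are two facets. For $b\le d-2$, Lemma \ref{lem}(ii) gives $d+1-b$ distinct vertices $u^*$ outside any facet.

Now let $S$ separate $\G(\Delta)$, with sides $A$ and $B$. Among all galleries $F_0,\dots,F_m$ such that $F_0$ meets $A$ and $F_m$ meets $B$, choose a shortest one. No facet meets both sides, so $m\ge1$. By minimality, $F_0$ is the only term that meets $A$, and $F_m$ is the only one that meets $B$. We work at the facet $F=F_1$. Writing $F_0=F-u+u^*$, we have
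\[
u^*\in A \qquad\text{and}\qquad F-u\subseteq S .
\]
We will choose a face $\sigma\subseteq F$ with $b$ vertices, a set $T\subseteq F\setminus\sigma$, and a vertex $s_v\in S\setminus F$ for each $v\in T$.

\smallskip
{\em Case 1: $m=1$.} Here $u\in B$. Split $F-u$ into a set $\sigma$ of size $b$ and a set $T$ of size $d-b$. For $v\in T$, the path $P(u,v)$ starts in $A$ and ends at $v^*$, which is a neighbor of $u\in B$. So it contains a vertex $s_v\in S$, and $s_v\neq u^*$.

\smallskip
{\em Case 2: $m\ge2$.} Here $F\subseteq S$. Write $F_2=F-w+w^*$. Since $F_2$ misses $A$, we have $w^*\notin A$ and $w\ne u$. Split $F-u-w$ into a set $\sigma$ of size $b$ and a set $T$ of size $d-1-b$. For $v\in T$, we claim that $S$ contains a vertex $s_v$ of $P(u,v)-u^*$ or of $P(w,v)-w^*$.

Suppose not. Following $P(u,v)$ from $u^*$, we get $v^*\in A$. In particular $v^*\ne w^*$, so $w^*$ has a neighbor $x$ on $P(w,v)$. Following this path from $v^*$ back to $x$, we get $x\in A$. As $\{w^*,x\}$ is an edge of the link of $F-w-v$, the set $F_2-v+x$ is a facet, and it meets $A$. But then
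\[
F_2-v+x,\ F_2,\ \dots,\ F_m
\]
is a shorter gallery from $A$ to $B$. This proves the claim.

\smallskip
In both cases $|S\cap F|+|T|=2d-b$, so it remains to see that the vertices $s_v$ are distinct. There is nothing to check unless $|T|\ge2$. In that event $b\le d-2$, so $\link_\Delta(\sigma)$ is banner. By Lemma \ref{lem}(i), the only vertex of $T$ not adjacent to $s_v$ in this link is $v$. Thus $s_v$ determines $v$, and $|S|\ge 2d-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By normality, the link of a face with $d-1$ vertices is a single cycle, and every cycle other than $C_3$ is banner. Hence $b_\Delta\le d-1$. If $b_\Delta\le d-2$, then the links of faces with $b_\Delta$ vertices have dimension at least two, so none is $C_3$ and all are banner. Now apply Theorem \ref{general} with $b=b_\Delta$.
\end{proof}

Normality served only to ensure that $b_\Delta\le d-1$. Theorem \ref{general} therefore also contains the simplicial case of Barnette's theorem (take $b=d-1$) and, as flag complexes are banner, the theorem of Athanasiadis (take $b=0$). That normality can be dispensed with was already known from \cite{AGV}.

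\begin{thebibliography}{9}

\bibitem{AGV}
K.~A. Adiprasito, A.~Goodarzi and M.~Varbaro,
{\em Connectivity of pseudomanifold graphs from an algebraic point of view},
C. R. Math. Acad. Sci. Paris {\bf 353} (2015), 1061--1065; arXiv:1409.6657.

\bibitem{Ath}
C.~A. Athanasiadis,
{\em Some combinatorial properties of flag simplicial pseudomanifolds and spheres},
Ark. Mat. {\bf 49} (2011), 17--29; arXiv:0807.4369.

\bibitem{Bal}
M.~L. Balinski,
{\em On the graph structure of convex polyhedra in $n$-space},
Pacific J. Math. {\bf 11} (1961), 431--434.

\bibitem{Bar}
D.~Barnette,
{\em Decompositions of homology manifolds and their graphs},
Israel J. Math. {\bf 41} (1982), 203--212.

\bibitem{BV}
A.~Bj\"orner and K.~Vorwerk,
{\em On the connectivity of manifold graphs},
Proc. Amer. Math. Soc. {\bf 143} (2015), 4123--4132; arXiv:1207.5381.

\bibitem{KN}
S.~Klee and I.~Novik,
{\em From flag complexes to banner complexes},
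SIAM J. Discrete Math. {\bf 27} (2013), 1146--1158; arXiv:1210.1297.

\end{thebibliography}

\end{document}
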